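# An iterated-logarithm law for the quantized Gaussian channel at low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Lapidoth proved that the Gaussian channel with an optimized one-bit output quantizer has capacity $(1-o(1))P/2$ as the SNR $P$ tends to zero. We determine the $o(1)$ term, with a matching converse over all inputs and all Borel quantizers. For a fixed number $K$ of levels, the fraction of capacity lost is asymptotic to $\sqrt{2\log^{(K)}(1/P)/\log(1/P)}$, where $\log^{(K)}$ is the $K$-fold iterated logarithm. We also treat $K$ varying arbitrarily with $P$. Finally, we prove that binary inputs achieve the one-bit capacity at every SNR.

## 1. Introduction

Let $Z$ be standard normal, with density $\varphi$, distribution function $\Phi$ and tail $Q=1-\Phi$. A *$K$-level quantizer* is any Borel map $q:\mathbb R\to\{1,\dots,K\}$. With $X$ independent of $Z$, set
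$$C_K(P)=\sup_{q,\ \mathbb EX^2\le P} I\big(X;q(X+Z)\big),\qquad C_\infty(P)=\tfrac12\log(1+P).$$
Logarithms are natural. For noise variance $\sigma^2$, replace $P$ by $P/\sigma^2$. Define the relative loss $\delta_K(P)$ by
$$C_K(P)=C_\infty(P)-\tfrac P2\,\delta_K(P).$$

### Previous results

The main theorem of Koch and Lapidoth [1] says that $\delta_2(P)\to0$ as $P\to0$. Their journal paper [2] shows that this requires flash signaling in the sense of Verdú [3], and deduces that $\delta_2(P)/P\to\infty$. It also proves the following.

> **[2, Theorem 1].** For every one-bit quantizer, capacity is attained by an input with at most three mass points. Moreover, $C_2(P)$ is attained by a threshold quantizer together with such an input of mean $0$ and variance $P$.

Singh, Dabeer and Madhow [4] proved that $K+1$ mass points suffice for a quantizer with $K$ interval cells. They observed numerically that $K$ points suffice, and proved this for the symmetric one-bit quantizer. They also conjectured that symmetric quantizers are optimal, which [1] refutes for $K=2$.

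For large $K$, a Gaussian input and the Panter–Dite formula [5, 6] give $\delta_K\le(1+o(1))\sqrt3\pi/(2K^2)$.

To my knowledge, the order of $\delta_K(P)$ as $P\to0$ was not known for any fixed $K\ge2$.

### New results

Let $\log^*y=\min\{j\ge0:\log^{(j)}y\le1\}$, and write
$$L=\log(1/P),\qquad t=\sqrt{2L},\qquad N=\log^*(1/P).$$
For $w,\kappa>0$, with $g(\infty)=\infty$, define
$$g(w)=\log\frac{\sinh(w/2)}{w/2},\qquad G(\kappa)=\inf\Big\{\int_{\mathbb R}\varphi\,g(1/\lambda)\ :\ \lambda\ge0,\ \int_{\mathbb R}\lambda\le\kappa\Big\}.$$

**Theorem 1.** *Let $P\to0$, let $K=K(P)\ge2$, and put $k=K-N$.*

**(a)** *If $k\to-\infty$, and in particular if $K$ is fixed, then*
$$\delta_K(P)=\sqrt{\frac{2\big(\log^{(K)}(1/P)+\gamma_K+o(1)\big)}{\log(1/P)}},$$
*where $\gamma_2=2-\log4\pi$ and $\gamma_K=2-\log2\pi$ for $K\ge3$.*

**(b)** *If $k$ stays bounded, then $\delta_K(P)=\Theta(L^{-1/2})$.*

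**(c)** *If $k\to+\infty$, then $\delta_K(P)\sim G(k/t)/L$. In particular,*
$$\delta_K(P)\sim\frac{2\sqrt\pi}{k\sqrt L}\quad\text{if }k=o(\sqrt L),\qquad\quad \delta_K(P)\sim\frac{\sqrt3\,\pi}{2K^2}\quad\text{if }K/\sqrt L\to\infty .$$

For the channel of [1], part (a) reads
$$\boxed{\,C_2(P)=\frac P2\left[1-\sqrt{\frac{2\big(\log\log\frac1P+2-\log4\pi+o(1)\big)}{\log\frac1P}}\ \right].}$$
The theorem gives the sharp constant in every regime except the bounded window (b), where it gives the order.

**Corollary 2.** *Fix $K\ge2$ and let $P\to0$.*

*(i) Suppose inputs with $\mathbb EX^2\le P$ and $K$-level quantizers attain relative loss $(1+o(1))\delta_K(P)$. Then for every $\varepsilon>0$,*
$$\mathbb E\big[X^2;\ (1-\varepsilon)t\le|X|\le(1+\varepsilon)t\big]\sim P.$$

*(ii) Let $K\ge3$. Interval quantizers whose $K-1$ thresholds are symmetric about $0$ have relative loss at least $(1-o(1))\delta_{\lfloor K/2\rfloor+1}(P)$. This exceeds $\delta_K(P)$ by a factor tending to infinity.*

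Part (i) identifies the amplitude of the flashes. Part (ii) refutes the symmetry conjecture of [4] for every remaining $K$.

The last result holds at every SNR. Let $H$ be the binary entropy function.

**Theorem 3.** *For every $P>0$ and every one-bit threshold quantizer, every capacity-achieving input has exactly two mass points. Consequently,*
$$C_2(P)=\max_{0<p<1,\ \theta\in\mathbb R}\Big\{H\big(pw_1+(1-p)w_0\big)-pH(w_1)-(1-p)H(w_0)\Big\},$$
*where $w_1=\Phi\big(\sqrt{P(1-p)/p}-\theta\big)$ and $w_0=\Phi\big(-\sqrt{Pp/(1-p)}-\theta\big)$.*

Section 2 expresses the divergence lost by quantization as a scalar distortion problem. Sections 3 and 4 solve that problem asymptotically, and Section 5 transfers the solution to capacity. Section 6 proves Theorem 3 and is independent of the rest.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. Asymptotic statements hold along every sequence of parameters satisfying their hypotheses, and hence uniformly. In Sections 3 and 4, $t$ is an arbitrary large real number.

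## 2. A scalar distortion problem

Let $\psi(s)=e^s-1-s$. This function is convex and nonnegative. It satisfies $\psi(s)\ge\psi(-|s|)$, and $\psi(-w)\asymp\min(w,w^2)$ for $w>0$. The next lemma is a form of the centroid property of Bregman divergences [7].

**Lemma 4.** *Let $\mu,\nu$ be equivalent probability measures on $\mathbb R$ with $\ell=\log\frac{d\mu}{d\nu}\in L^1(\mu)$. Write $q\mu$ for the image of $\mu$ under a $K$-level quantizer $q$. Then*
$$D(\mu\|\nu)-\sup_qD(q\mu\|q\nu)=\inf_{S\subset\mathbb R,\ |S|\le K}\int\min_{v\in S}\psi(v-\ell)\,d\mu .$$

*Proof.* For a cell $A$ of positive measure,
$$\int_A\psi(v-\ell)\,d\mu=e^v\nu(A)-(1+v)\mu(A)+\int_A\ell\,d\mu .$$
The minimum over $v$ is $\int_A\ell\,d\mu-\mu(A)\log\frac{\mu(A)}{\nu(A)}$. These minima sum over the cells to $D(\mu\|\nu)-D(q\mu\|q\nu)$. Now interchange the minimizations over the partition and over the values $v$. ∎

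For $x>0$ and finite $S\subset\mathbb R$, define
$$f_{x,S}(z)=\min_{v\in S}\psi\big(x(v-z)\big),\qquad d_K(x)=\inf_{|S|\le K}\mathbb Ef_{x,S}(Z),$$
$$\rho_K(x)=\frac{2d_K(x)}{x^2},\qquad \Delta_K(y)=\inf_{0<x\le y}\rho_K(x).$$

Let $W_x$ be the law of $q(x+Z)$. The log-likelihood ratio of $\mathcal N(x,1)$ to $\mathcal N(0,1)$, evaluated at $x+Z$, is $x^2/2+xZ$. So Lemma 4 gives
$$\sup_qD(W_x\|W_0)=\tfrac{x^2}2\big(1-\rho_K(|x|)\big),\qquad x\ne0.\tag{1}$$

Since $\psi$ is convex and $\psi(0)=0$, the ratio $d_K(x)/x$ is nondecreasing. Hence for $s\ge1$,
$$\rho_K(x/s)\le s\rho_K(x),\qquad \Delta_K(sy)\ge\Delta_K(y)/s.\tag{2}$$

If $|S|\le K$, the points within distance $1/(2K)$ of $S$ have Gaussian measure less than $1/2$. Thus $d_K(x)\ge\frac12\psi(-x/(2K))$, which gives
$$\rho_K(x)\ge\frac{c}{K(K+x)}.\tag{3}$$

## 3. Few levels

Put $b_0=x$ and $b_j=\sqrt{2\log b_{j-1}}$, as long as this is defined. Thus $b_j^2=\log^{(j)}(x^2)$. List the points of $S$ as $v_0<v_1<\cdots$, with $v_j=+\infty$ for $j\ge|S|$.

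Let $x$ be large and put $h=3(\log x)/x$. We have $\psi(xs)/x\ge-s-1/x$ for all $s$, and $\psi(xs)/x\ge x$ for $s\ge h$. Therefore
$$f_{x,S}(z)/x\ \ge\ z-\max S-1/x\qquad\text{for all }z,\tag{4}$$
$$f_{x,S}(z)/x\ \ge\ \min\{x,\ z-v_{j-1}-1/x\}\qquad\text{for }1\le j\le|S|,\ z\le v_j-h.\tag{5}$$

The next lemma is the source of the iterated logarithm. It shows that each additional point of a good set $S$ can advance by at most one logarithmic scale through the left tail.

**Lemma 5.** *There is an absolute constant $b_*\ge1$ with the following property. If $n\ge1$, $b_n\ge b_*$ and $\mathbb Ef_{x,S}(Z)\le2xb_n$, then $|S|\ge n+1$ and*
$$v_0\le1-x/2,\qquad v_j\le1-b_j\quad(1\le j\le n).$$

*Proof.* The numerical inequalities below hold once $b_*$ is large. In particular, $b_{j-1}>2b_j$ for $1\le j\le n$.

Suppose $v_0>1-x/2$. For $z<-x$ we have $x(v_0-z)\ge x^2/2$, so $f_{x,S}(z)\ge\frac12e^{x(v_0-z)}$. Then
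$$\mathbb Ef_{x,S}(Z)\ge\tfrac12e^{x-x^2/2}\,\mathbb E[e^{-xZ};Z<-x]=e^x/4>2xb_n,$$
a contradiction.

Now let $1\le j\le n$ and $B=b_{j-1}=e^{b_j^2/2}$. By induction, $v_{j-1}\le1-B/2$. By (5), $f_{x,S}(z)/x\ge B/5$ for $-B/4\le z\le v_j-h$. Hence
$$\Phi(v_j-h)\le Q(B/4)+\frac{10b_n}{B}\le11\,b_je^{-b_j^2/2}<Q\big(b_j-\tfrac12\big).$$
So $v_j$ is finite, and $v_j<\frac12+h-b_j\le1-b_j$. ∎

Put $\gamma_2'=2-\log8\pi$, and $\gamma_K'=2-\log2\pi$ for $K\ge3$.

**Proposition 6.** *If $K\ge2$ and $\log^{(K-1)}(x^2)\to\infty$, then*
$$\big(d_K(x)/x\big)^2=\log^{(K-1)}(x^2)+\gamma_K'+o(1).$$

*Proof.* For large $A$, let $m(A)=\min_{u\ge0}\{u+AQ(u)\}$. The minimizer $u_A$ satisfies $A\varphi(u_A)=1$. Since $Q(u)/\varphi(u)\sim1/u$,
$$m(A)^2=2\log A-\log2\pi+2+o(1).\tag{6}$$
Let $n=K-1$, $A_0=x/2$, and $A_j=b_j$ for $1\le j<n$. Put $A=A_{n-1}$. Then $2\log A$ equals $b_n^2-\log4$ if $K=2$, and $b_n^2$ otherwise. In particular $m(A)\sim b_n$. By (6), it suffices to prove
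$$d_K(x)/x=m(A)+o(1/b_n).$$

*Upper bound.* Put $A_n=u_A$, so that $A_0>A_1>\dots>A_n$. Let $V=-A_0$ if $Z<-A_1$. Otherwise let $V$ be the largest of $-A_1,\dots,-A_n$ that is at most $Z$. Then $V$ takes $K$ values, and
$$\mathbb Ee^{x(V-Z)}\le1+\mathbb Ee^{-x^2/2-xZ}=2 .$$
Consequently
$$\frac{d_K(x)}x\le\frac1x-\mathbb EV\le\frac1x+A_n+\sum_{j=1}^nA_{j-1}Q(A_j).$$
The term $j=n$ and the term $A_n$ add up to $m(A)$. For $j<n$, the $j$th term is at most $b_{j-1}Q(b_j)\le1/b_j$, and these terms sum to at most $2/b_{n-1}$. Thus
$$d_K(x)/x\le m(A)+3/b_{n-1}=m(A)+o(1/b_n).$$

*Lower bound.* By the upper bound, we need only consider sets with $|S|\le K$ and $\mathbb Ef_{x,S}(Z)\le2xb_n$. Lemma 5 gives $|S|=n+1$, $v_{n-1}\le1-A$ and $v_n\le0$.

Put $u=h-v_n>0$. Taking expectations in (4) shows that $u\le2b_n+1$. Use (4) for $z>-u$, and (5) with $j=n$ for $z\le-u$. Since $A\le x$, this yields
$$f_{x,S}(z)/x\ge z-h-1/x+u+(A-1-u)\,\mathbf 1\{z\le-u\}.$$
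With $A'=A-2-2b_n$, we obtain
$$\mathbb Ef_{x,S}(Z)/x\ge u+A'Q(u)-h-1/x\ge m(A')-h-1/x .$$
Since $A'\sim A$, (6) gives $m(A')=m(A)+o(1/b_n)$. Finally, $(h+1/x)b_n\le(h+1/x)b_1\to0$. ∎

**Proposition 7.** *If $K\ge2$ and $a=\log^{(K-1)}(t^2)\to\infty$, then both $\rho_K(t)^2$ and $\Delta_K(t)^2$ equal $4\big(a+\gamma_K'+o(1)\big)/t^2$.*

*Proof.* The claim for $\rho_K(t)$ is Proposition 6. It remains to bound $\rho_K(x)$ from below for $x\le t$.

The hypothesis implies $K=O(\log t)$. For $x\le\sqrt t$, (3) therefore gives $\rho_K(x)\ge c/(\sqrt t\log t)$. This exceeds $\rho_K(t)=O(\sqrt{\log t}/t)$.

For $\sqrt t\le x\le t$, let $a(x)=\log^{(K-1)}(x^2)$. Then $a(x)\ge\log^{(K-1)}t\ge a/2$, where the last step follows by induction on the number of logarithms. By Proposition 6, there is an $\varepsilon=o(1)$ such that throughout this range
$$\rho_K(x)^2\ge4\big(a(x)+\gamma_K'-\varepsilon\big)/x^2 .$$
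Since $xa'(x)\le2$, the right side decreases in $x$, so it is smallest at $x=t$. ∎

## 4. Many levels

We use the point-density method of high-resolution quantization [5, 6]. The additional work is to make it uniform in $x$.

### Properties of $g$ and $G$

The function $g$ is the logarithmic moment generating function of the uniform law on $[-\frac12,\frac12]$. So it is convex and increasing on $(0,\infty)$. The product formula for $\sinh$ gives $g(w)=\sum_{j\ge1}\log\big(1+w^2/(2\pi j)^2\big)$. These two descriptions show that
$$g(w)\le\min\Big(\frac w2,\frac{w^2}{24}\Big),\qquad g(w)\asymp\psi(-w),\qquad g(sw)\le s^2g(w)\quad(s\ge1).\tag{7}$$
It follows that for $s\ge1$,
$$G(s\kappa)\le G(\kappa)\le s^2G(s\kappa),\qquad G(\kappa)\ge\varphi(1)\,g(1/\kappa).\tag{8}$$
The first pair of inequalities comes from the definition and from rescaling $\lambda$. The last holds because $\lambda\le\kappa$ on a subset of $[-1,1]$ of length at least $1$.

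Taking $\lambda\propto\varphi^{1/2}$ and $\lambda\propto\varphi^{1/3}$ gives
$$G(\kappa)\le\frac{\sqrt{2\pi}}\kappa,\qquad G(\kappa)\le\frac{\sqrt3\,\pi}{4\kappa^2}.\tag{9}$$

The first bound is an asymptotic equality as $\kappa\to0$. Indeed, $g(w)\ge(1-\varepsilon)w/2-O_\varepsilon(1)$, and Cauchy–Schwarz gives $\int\varphi/\lambda\ge(\int\varphi^{1/2})^2/\kappa=2\sqrt{2\pi}/\kappa$.

The second bound is an asymptotic equality as $\kappa\to\infty$. To see this, fix $T$ and put $\lambda_1=\lambda+\sqrt\kappa$. Uniformly, $g(1/\lambda)\ge(1-o(1))/(24\lambda_1^2)$. Hölder's inequality gives
$$\int_{-T}^T\frac\varphi{\lambda_1^2}\ge\frac{\big(\int_{-T}^T\varphi^{1/3}\big)^3}{(\kappa+2T\sqrt\kappa)^2}.$$
Let $\kappa\to\infty$ and then $T\to\infty$, using $(\int\varphi^{1/3})^3=6\sqrt3\pi$.

### Uniform high-resolution bounds

The next two proofs share the following setup. Given a small $\beta>0$, choose $T\ge1$ with
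$$\int_{|z|>T}e^{4|z|}\varphi(z)\,dz\le\beta^3.$$
Divide $[-T,T]$ into $M=M(\beta)$ intervals, called *blocks*, on each of which $\max\varphi\le(1+\beta)\min\varphi$. For an interval $I$ of length $w$, direct minimization gives
$$\min_v\int_I\psi\big(x(v-z)\big)\,dz=w\,g(xw).\tag{10}$$

**Lemma 8.** *For every $\varepsilon>0$ there are $T$ and $n_0$ such that, for all $x>0$, $n\ge n_0$ and $|S|\le n$,*
$$\int_{-T}^Tf_{x,S}\,\varphi\ge(1-\varepsilon)\,G(n/x).$$

*Proof.* For $v<v'$, the difference $\psi(x(v'-z))-\psi(x(v-z))$ is strictly decreasing in $z$. So each point of $S$ is the minimizer on an interval. Intersecting these intervals with the blocks divides $[-T,T]$ into at most $n+M$ pieces.

On a piece of length $w$, set $\lambda=1/(xw)$. For $|z|>T$, set $\lambda(z)=(\beta n/x)e^{-|z|}$. If $n\ge M/\beta$, then $\int\lambda\le(1+3\beta)n/x$. By (7), (8) and (10),
$$\frac{G(n/x)}{(1+3\beta)^2}\le\int\varphi\,g(1/\lambda)\le(1+\beta)\int_{-T}^Tf_{x,S}\,\varphi+\beta\,g(x/n).$$
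By (8), the last term is at most $C\beta\,G(n/x)$. Take $\beta$ small. ∎

**Lemma 9.** *As $n\to\infty$, uniformly in $x\ge1$, we have $d_{n+\log^*x}(x)\le(1+o(1))\,G(n/x)$.*

*Proof.* Fix a small $\beta$. By (8), there is a function $\lambda$ with
$$\int\lambda\le(1-4\beta)n/x,\qquad \int\varphi\,g(1/\lambda)\le(1+C\beta)G(n/x).$$

*Central points.* Divide each block $J$ into $\lceil x\int_J\lambda\rceil$ equal intervals, and give each interval its minimizer in (10). The map $y\mapsto g(1/y)$ is decreasing and convex. By Jensen's inequality, $J$ contributes at most $(1+\beta)\int_J\varphi\,g(1/\lambda)$ to the distortion. This uses at most $(1-4\beta)n+M$ points.

*Tail points.* Put $r=\lceil\beta n\rceil$, $w_0=T+\log r$ and $w_{i+1}=e^{w_i}$. Let $s$ be the least index with $w_s\ge2x$, so that $s\le\log^*x+1$. Add the points
$$\pm\big(T+\log(r/i)\big)\quad(1\le i\le r)\qquad\text{and}\qquad -w_1,\dots,-w_s.$$
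For large $n$, the total number of points is at most $n+\log^*x$.

Suppose $|z|>T$ and $z\ge-w_s$, and let $v$ be the largest tail point with $v\le z$. Then $z-v\le2e^{2|z|}/r$, by the following three cases.

- If $|z|$ lies between $T+\log\frac r{i+1}$ and $T+\log\frac ri$, the gap is $\log(1+1/i)\le2/(i+1)\le2e^{|z|}/r$.
- If $z>w_0$, then $z-v\le e^{z-w_0}\le e^z/r$.
- If $-w_{i+1}\le z<-w_i$, then $z-v\le e^{w_i}\le e^{|z|}\le e^{2|z|}/r$.

By (7), the distortion at such $z$ is at most $C\beta^{-2}e^{4|z|}g(x/n)$. So these $z$ contribute at most $C\beta\,G(n/x)$.

Finally, $\psi(y)\le y^2e^y/2$ for $y\ge0$. Hence the region $z<-w_s$ contributes at most
$$\varphi(w_s)\int_0^\infty\tfrac12x^2y^2e^{-(w_s-x)y}\,dy=\frac{\varphi(w_s)\,x^2}{(w_s-x)^3}\le\varphi(\log r)=o(n^{-2}).$$
This is $o(G(n/x))$, because $G(n/x)\ge G(n)\ge c/n^2$. Let $\beta\to0$. ∎

**Proposition 10.** *If $t\to\infty$ and $n=K-\log^*t\to\infty$, then*
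$$\rho_K(t)\sim\Delta_K(t)\sim2G(n/t)/t^2.$$

*Proof.* Lemma 9 gives the upper bound. For the lower bound, fix $\varepsilon>0$, take $T$ from Lemma 8, and consider any $x\le t$ and $|S|\le K$.

By (9), $2G(n/t)/t^2=o(1/t)$. We may therefore assume that
$$2\,\mathbb Ef_{x,S}(Z)/x^2\le1/t.\tag{11}$$
By (8), $G(n/x)/x^2\ge G(n/t)/t^2$. So it suffices to prove $\mathbb Ef_{x,S}(Z)\ge(1-\varepsilon-o(1))G(n/x)$. By Lemma 8 and (8), this follows if at most $(1+o(1))n$ points of $S$ determine $f_{x,S}$ on $[-T,T]$.

If $x\le\sqrt t$, then (3) and (11) force $K\ge c\sqrt t$. Hence $K=(1+o(1))n$, as required.

If $x>\sqrt t$, let $j$ be the largest index with $b_j\ge\max(b_*,T+2)$. Since $x^2>t$, we have $j\ge\log^*t-O_T(1)$. By (11), $\mathbb Ef_{x,S}(Z)\le x$, so Lemma 5 gives $v_j<-T$. Deleting $v_0,\dots,v_{j-1}$ therefore leaves $f_{x,S}$ unchanged on $[-T,T]$, and at most $n+O_T(1)$ points remain. ∎

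## 5. From distortion to capacity

We use the standard duality bound $I(X;q(X+Z))\le\mathbb E\,D(W_X\|R)$, valid for every output law $R$ (see [8]).

Given a law $R_0$ on $\{1,\dots,K\}$ and $0<\eta\le\frac12$, take $R(j)=(1-\eta)R_0(j)+\eta/K$. Then
$$D(W_x\|R)\le\min\big\{D(W_x\|R_0)+2\eta,\ \log(K/\eta)\big\}.\tag{12}$$
From now on, $t=\sqrt{2L}$ and $s=1+t^{-1/2}$.

**Lemma 11.** *Uniformly for $2\le K\le L$,*
$$\big(1-O(t^{-1/2})\big)\Delta_K(t)\le\delta_K(P)\le\big(1+O(t^{-1/2})\big)\rho_K(t).$$

*Proof.* By (3) and Proposition 6,
$$ct^{-4}\le\Delta_K(t)\le\rho_2(t)=o(t^{-1/2}).\tag{13}$$

*Converse.* Take $R_0=W_0$ and $\eta=Pt^{-6}$. Then $\log(K/\eta)\le L+8\log t$. By (1) and (12), every input and quantizer satisfy
$$I\big(X;q(X+Z)\big)\le\tfrac12\mathbb E\big[X^2\big(1-\tilde\rho(X)\big)\big]+2Pt^{-6},\tag{14}$$
where $\tilde\rho(0)=1$ and, for $x\neq0$,
$$\tilde\rho(x)=\max\Big\{\rho_K(|x|),\ 1-\frac{t^2+16\log t}{x^2}\Big\}.$$
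For $|x|\le st$, (2) gives $\tilde\rho(x)\ge\Delta_K(t)/s$. For $|x|>st$ and large $t$, we have $\tilde\rho(x)\ge t^{-1/2}\ge\Delta_K(t)$. Since $C_\infty(P)\ge P/2-P^2/4$, it follows that
$$\delta_K(P)\ge\Delta_K(t)/s-4t^{-6}-P/2.$$
With (13), this proves the lower bound.

*Achievability.* We use on-off keying, as in [1, 2]. Let $\xi=t/s$. Let $X=\xi$ with probability $p=P/\xi^2$, and $X=0$ otherwise. The output law is at most $W_0+pW_\xi$, so
$$I\big(X;q(X+Z)\big)\ge pD(W_\xi\|W_0)-p\sum_jW_\xi(j)\log\Big(1+p\frac{W_\xi(j)}{W_0(j)}\Big).$$
The function $y\log(1+py)$ is convex. By Jensen's inequality on each cell, the sum is at most
$$\mathbb E\log\big(1+pe^{\xi^2/2+\xi Z}\big)\le\mathbb E\log\big(1+e^{\xi(Z-\sqrt t/2)}\big).$$
Here we used $p\le e^{-t^2/2}$ and $(t^2-\xi^2)/2\ge\xi(t-\xi)\ge\xi\sqrt t/2$. Splitting at $Z=\sqrt t/4$ bounds the last expectation by
$$e^{-\xi\sqrt t/4}+\mathbb E\big[1+\xi Z;\ Z>\sqrt t/4\big]=O(t^{-6}).$$
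Optimizing over $q$ and using (1) and (2) gives $\delta_K(P)\le s\rho_K(t)+O(t^{-8})$. With (13), this proves the upper bound. ∎

**Lemma 12.** *If $P\to0$ and $K>L$, then $\delta_K(P)\sim\sqrt3\pi/(2K^2)$.*

*Proof. Achievability.* This direction is standard. Let $D_K$ be the least mean squared error of a $K$-level quantizer for a standard normal variable. The Panter–Dite formula states that $D_K\sim\sqrt3\pi/(2K^2)$; see [6, Theorem 6.2].

Take $X\sim\mathcal N(0,P)$ and apply that quantizer to $(X+Z)/\sqrt{1+P}$. Then $X$ can be estimated from the output with mean squared error $P(1+PD_K)/(1+P)$. The Gaussian maximum-entropy bound gives $C_K\ge C_\infty-\frac12\log(1+PD_K)$. Hence $\delta_K\le D_K$.

*Converse.* Fix $\varepsilon\in(0,1)$ and put $\alpha=(1-\varepsilon)\sqrt3\pi/(4K^2)$. Let $\nu=\mathcal N(0,1+P)$. In (12), take $R_0=q\nu$ and $\eta=P/K^3$. Put $\Lambda=\log(K/\eta)=L+4\log K\le5K$.

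We claim that for small $P$ and all $x$,
$$D(W_x\|R)\le C_\infty+\frac{x^2-P}{2(1+P)}-\alpha\big(x^2-P^{4/3}\big)+2\eta.\tag{15}$$
The first two terms on the right add up to $D(\mathcal N(x,1)\|\nu)$. So (15) follows from data processing and (12) when $|x|\le P^{2/3}$.

When $x^2\ge4\Lambda$, the right side of (15) is at least $x^2/4\ge\Lambda$, so (12) again suffices.

By reflection, it remains to treat $P^{2/3}<x<2\sqrt\Lambda$. The log-likelihood ratio of $\mathcal N(x,1)$ to $\nu$, evaluated at $x+Z$, equals a constant plus $x'U$, where
$$x'=\frac x{1+P},\qquad U=Z-\frac P{2x}Z^2 .$$
Take $T$ from Lemma 8, applied with $\varepsilon/2$. Since $P/x\le P^{1/3}$, a change of variables on $|Z|\le2T$ shows that the density of $U$ on $[-T,T]$ is at least $(1-o(1))\varphi$, uniformly in $x$. Lemmas 4 and 8 now give
$$D(\mathcal N(x,1)\|\nu)-D(W_x\|R_0)\ge\big(1-\varepsilon/2-o(1)\big)\,G(K/x')\ge\alpha x^2 .$$
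The last step uses the asymptotic equality in (9), since $K/x'\to\infty$ uniformly. This proves (15).

The coefficient of $x^2$ in (15) is positive. Taking expectations gives $\delta_K\ge2\alpha(1-P^{1/3})-4/K^3$. Let $\varepsilon\to0$. ∎

### Proof of Theorem 1

**(a)** Here $K\le N\le L$ and $\log^{(K)}(1/P)\to\infty$. Moreover,
$$\log^{(K-1)}(t^2)=\log^{(K)}(1/P)+\begin{cases}\log2,&K=2,\\ o(1),&K\ge3.\end{cases}$$
Combine Lemma 11 with Proposition 7. The factors $1+O(t^{-1/2})$ change $L\delta_K^2$ by $O(t^{-1/2}\log t)=o(1)$. This gives the stated formula.

**(c)** By passing to subsequences, we may assume that $K\le L$ throughout or $K>L$ throughout.

In the first case, combine Lemma 11 with Proposition 10. Since $\log L\le t\le L$, we have $\log^*t\in\{N-2,N-1\}$. Thus $n=k+O(1)$, and (8) gives $G(n/t)\sim G(k/t)$.

In the second case, $k\sim K$ and $k/t\to\infty$. So $G(k/t)/L\sim\sqrt3\pi/(2K^2)$, and Lemma 12 applies.

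The two explicit formulas follow from the asymptotic equalities in (9).

**(b)** Put $y=\sqrt L\,\delta_K(P)$, and note that $\delta_K$ is nonincreasing in $K$.

Suppose $y\to0$ along a subsequence. Choose integers $k'\to\infty$ so slowly that $k'y\to0$ and $k'=o(\sqrt L)$. Then (c) gives $y\ge\sqrt L\,\delta_{N+k'}\sim2\sqrt\pi/k'$, a contradiction.

Suppose $y\to\infty$ along a subsequence. Choose integers $k'\to-\infty$ so slowly that $N+k'\ge2$ and $\log^{(N+k')}(1/P)=o(y^2)$. This is possible because that iterated logarithm is bounded in terms of $k'$ alone. Then (a) gives $y\le\sqrt L\,\delta_{N+k'}=o(y)$, a contradiction. ∎

### Proof of Corollary 2

**(i)** Assume $\varepsilon<1$. Write $\delta=\delta_K(P)$ and $B=\{x:\big||x|/t-1\big|>\varepsilon\}$. The proof of Lemma 11 shows that $\tilde\rho\ge(1-o(1))\delta$ everywhere.

On $B$ we have $\tilde\rho\ge(1+\varepsilon)\delta$ for small $P$. For $|x|<(1-\varepsilon)t$, this holds because Proposition 7 gives $\Delta_K((1-\varepsilon)t)\sim\delta/(1-\varepsilon)$. For $|x|>(1+\varepsilon)t$, it holds because $\tilde\rho\ge t^{-1/2}$.

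So (14) gives
$$2I\big(X;q(X+Z)\big)\le P(1-\delta)-\varepsilon\delta\,\mathbb E[X^2;X\in B]+o(P\delta).$$
The hypothesis forces $\mathbb E[X^2;X\in B]=o(P)$. It also forces $\mathbb EX^2\sim P$, since the mutual information is at most $\mathbb EX^2/2$.

**(ii)** Put $K'=\lfloor K/2\rfloor+1$, so that $2\le K'<K$. Let $x>0$; negative $x$ follows by reflection.

Each of the lowest $\lceil K/2\rceil$ cells either lies in $(-\infty,0]$ or is an interval centered at $0$. On each such cell $W_x(j)\le W_0(j)$, so together these cells contribute at most $0$ to $D(W_x\|W_0)$. Merging them gives a $K'$-level quantizer in which the merged cell contributes at least $-1/e$. Hence
$$D(W_x\|W_0)\le x^2/2-d_{K'}(x)+1.$$

For $\sqrt t\le|x|\le st$, we have $d_{K'}(|x|)\to\infty$ uniformly. In this range we may therefore replace $\tilde\rho(x)$ in (14) by $(1-o(1))\rho_{K'}(|x|)$, which is at least $(1-o(1))\delta_{K'}(P)$.

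For $|x|<\sqrt t$ by (3), and for $|x|>st$ as before, $\tilde\rho(x)\ge cK^{-2}t^{-1/2}$. This exceeds $\delta_{K'}(P)$ for small $P$, so the claimed bound follows from (14). Finally, Theorem 1(a) gives $\delta_{K'}/\delta_K\to\infty$. ∎

## 6. Proof of Theorem 3

We use the Kuhn–Tucker approach of Smith [9] and count zeros, in the spirit of [10]. The new ingredient is the following convexity fact.

**Lemma 13.** *Let $\ell(u)=\log\big(\Phi(u)/Q(u)\big)$. Then $u\ell(u)-\ell'(u)$ is strictly convex on $\mathbb R$.*

*Proof.* Let $r(u)=\varphi(u)/Q(u)=\mathbb E[Z\mid Z>u]$. Then $r(u)>\max(u,0)$ and
$$r'=r(r-u)=1-\operatorname{Var}(Z\mid Z>u)\in(0,1).$$
Differentiating gives $r''=r'(r-u)+r(r'-1)<r-u$. Since $\ell'(u)=r(u)+r(-u)$, we get
$$\ell'''(u)=r''(u)+r''(-u)<\ell'(u),$$
$$|u\ell''(u)|=|u|\,|r'(u)-r'(-u)|\le|u|<\ell'(u).$$
Therefore $(u\ell-\ell')''=2\ell'+u\ell''-\ell'''>0$. ∎

Fix a threshold $\theta$ and put $w(x)=\Phi(x-\theta)$. An input law $\mu$ has mutual information
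$$I(\mu)=H\Big(\int w\,d\mu\Big)-\int H(w)\,d\mu .$$
Let $\mu$ be optimal at power $P$. For this quantizer, capacity is concave and nondecreasing in the power, so it has a supergradient $\lambda\ge0$ at $P>0$. Hence $\mu$ maximizes $I(\nu)-\lambda\int x^2d\nu$ over all laws $\nu$ with finite second moment.

Put $a=H'(\int w\,d\mu)$, which is finite because $0<w<1$, and define
$$F(x)=H(w(x))-a\,w(x)+\lambda x^2 .$$
Differentiating the objective in the direction from $\mu$ to the point mass at $x$ gives $F(x)\ge\int F\,d\mu$ for every $x$. So $\mu$ is concentrated on the global minimizers of $F$.

Write $u=x-\theta$. Since $H'(\Phi(u))=-\ell(u)$,
$$\frac{F''(x)}{\varphi(u)}=u\ell(u)-\ell'(u)+au+\frac{2\lambda}{\varphi(u)} .$$
The right side is strictly convex, by Lemma 13 and the convexity of $1/\varphi$. Thus $F''$ has at most two zeros.

Suppose $F$ had three global minimizers. Then $F'$ would vanish at these points and, by Rolle's theorem, at two points between them. So $F''$ would have at least four zeros, a contradiction. Hence $\mu$ has at most two mass points. It has exactly two, because the capacity is positive.

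By [2, Theorem 1], $C_2(P)$ is attained by a threshold quantizer and an input of mean $0$ and variance $P$. We have just shown that this input is binary. It therefore equals $\sqrt{P(1-p)/p}$ with some probability $p\in(0,1)$, and $-\sqrt{Pp/(1-p)}$ otherwise. Every such input is admissible, so the stated formula follows. ∎

## References

1. T. Koch and A. Lapidoth, "Asymmetric quantizers are better at low SNR," *Proc. IEEE ISIT*, 2011, 2592–2596. arXiv:1101.0970.
2. T. Koch and A. Lapidoth, "At low SNR, asymmetric quantizers are better," *IEEE Trans. Inf. Theory* 59 (2013), 5421–5445. arXiv:1201.2523.
3. S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory* 48 (2002).
4. J. Singh, O. Dabeer and U. Madhow, "Transceiver design with low-precision analog-to-digital conversion: an information-theoretic perspective," arXiv:0804.1172. See also their "On the limits of communication with low-precision analog-to-digital conversion at the receiver," *IEEE Trans. Commun.* 57 (2009).
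5. P. F. Panter and W. Dite, "Quantization distortion in pulse-count modulation with nonuniform spacing of levels," *Proc. IRE* 39 (1951).
6. S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions*, Lecture Notes in Mathematics 1730, Springer, 2000.
7. A. Banerjee, S. Merugu, I. S. Dhillon and J. Ghosh, "Clustering with Bregman divergences," *J. Mach. Learn. Res.* 6 (2005).
8. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49 (2003).
9. J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Information and Control* 18 (1971).
10. A. Dytso, S. Yagli, H. V. Poor and S. Shamai, "The capacity achieving distribution for the amplitude constrained additive Gaussian channel: an upper bound on the number of mass points," *IEEE Trans. Inf. Theory* 66 (2020).
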